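\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\A}[1]{{}^{#1}\!A}
\newcommand{\eqd}{\stackrel{d}{=}}

\title{Power tails of asymptotically linear iterated function systems
without renewal theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alsmeyer, Brofferio and Buraczewski determined the tails of the stationary laws
of a Markov chain $X_n=\Psi_n(X_{n-1})$ on $\R$ whose i.i.d.\ maps are
asymptotically linear, with possibly different slopes at $-\infty$ and
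$+\infty$. Their proof rests on Markov renewal theory. We give a short proof of
their theorems that looks at a single step of the chain and uses no renewal
theorem. A concave test function shows that the normalized tails are bounded,
the identity $(a-b)^2=2a(a-b)-(a^2-b^2)$ shows that they flatten out, and a
balance equation identifies the limit. Positivity of the limit follows in a few
more lines.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Psi:\R\to\R$ be a random continuous function for which there are real
random variables $\A{-},\A{+},B$ such that, almost surely,
\begin{equation}\label{eq:AL}
\sup_{x\in\R}|\Psi(x)-\Lambda(x)|\le B,
\qquad\text{where}\quad
\Lambda(x):=\begin{cases}\A{+}x,&x\ge0,\\ \A{-}x,&x<0.\end{cases}
\end{equation}
Independent copies $\Psi_1,\Psi_2,\ldots$ of $\Psi$ drive a Markov chain
$X_n=\Psi_n(X_{n-1})$, called an \emph{asymptotically linear iterated function
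system} by Alsmeyer, Brofferio and Buraczewski \cite{ABB}. Familiar members of
this class are
\begin{itemize}\itemsep0pt
\item[(i)] affine recursions, $\Psi(x)=Ax+B$;
\item[(ii)] Lindley recursions, $\Psi(x)=\max(Ax+B,0)$;
\item[(iii)] AR(1) models with ARCH(1) errors,
$\Psi(x)=\alpha x+Z(\beta+\lambda x^2)^{1/2}$.
\end{itemize}
The main result of \cite{ABB} is that the stationary laws of such a chain have
power tails. Our aim is an elementary proof of it, with no additional
hypotheses.

The subject goes back to Kesten \cite{Kesten}, who treated affine recursions,
and to Goldie \cite{Goldie}, whose implicit renewal theorem covers
$\A{-}=\A{+}$. For distinct slopes, the proof in \cite{ABB} compares the
iterates of $\Psi$ with those of $\Lambda$, turns the latter into a Markov
random walk by a change of measure, checks direct Riemann integrability of the
error terms, and applies the Markov renewal theorem. Alsmeyer and Behme
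\cite{AB} have recently carried this method over to affine recursions in a
finite Markovian environment. Positivity of the limiting constants is obtained
in \cite[Sect.~8]{ABB} by a separate and long argument with stopping times and
backward iterations, modeled on Buraczewski and Damek \cite{BD}.

None of these steps is needed here. Stationarity yields one convolution equation
for the two normalized tails, with an integrable error. Once the tails are known
to be bounded, we integrate this equation twice, first as it stands and then
multiplied by its solution. The second integration forces every limit point of
the translated tails to be constant, and the first gives the value of the
constant. Beyond basic integration theory we use only the Perron--Frobenius
theorem for $2\times2$ matrices, Helly's selection theorem, and the list of
closed subgroups of $\R$.

Several ideas are borrowed. The convolution equation with integrable error is
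Goldie's \cite{Goldie}. The matrix $P(\theta)$ and its eigenvectors come from
\cite{ABB}, and the random vector \eqref{eq:triple} is one step of the tilted
walk used there. The plan of passing to limit points and showing that they are
constant is that of Feller's proof of the renewal theorem
\cite[Ch.~XI]{Feller}; Guivarc'h and Le Page \cite{GL} identify tail measures of
affine recursions in a related way. Quadratic estimates like ours appear in
proofs of the Choquet--Deny theorem \cite{Raugi} and in the relative entropy
method \cite{MMP}. Moment bounds from drift inequalities are standard \cite{MT}.
We have not seen elsewhere the test function of Step~2 in
Section~\ref{sec:proof1} or the positivity argument of Section~\ref{sec:pos}.

\section{Basic assumptions and main results}\label{sec:results}

The letters $\delta,\epsilon$ range over the signs $-,+$, identified with
$-1,1$. For real $x$ let $x_\epsilon:=\max(\epsilon x,0)$, and put
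$M_{\delta\epsilon}:=\Lambda(\delta)_\epsilon
=\max(\delta\epsilon\,\A{\delta},0)$. Then
\begin{equation}\label{eq:parts}
\Lambda(x)_\epsilon=\sum_\delta M_{\delta\epsilon}\,x_\delta,
\quad\text{with at most one nonzero summand.}
\end{equation}
Let $p_{\delta\epsilon}:=\Prob[M_{\delta\epsilon}>0]$, and for $\theta>0$ let
$P(\theta)$ be the matrix with entries
$p_{\delta\epsilon}(\theta):=\E M_{\delta\epsilon}^\theta$. When these are
finite, $\rho(\theta)$ denotes its spectral radius. Throughout, $\nu$ is an
arbitrary stationary law, and $R$ has law $\nu$ and is independent of
$(\Psi,\A{-},\A{+},B)$. Thus $\Psi(R)\eqd R$. We set $0\log0:=0$ and follow the
division into three cases made in \cite{ABB}.

\medskip\noindent
\textbf{\emph{Case 1 (irreducible case).}} $p_{-+}>0$ and $p_{+-}>0$.

\smallskip\noindent
Suppose that $\rho(\kappa)=1$ for some $\kappa>0$. Let $u,v$ be the positive
vectors with $u^\top P(\kappa)=u^\top$, $P(\kappa)v=v$ and
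$u_-+u_+=u^\top v=1$, and define
\[
V(x):=v_-x_-^\kappa+v_+x_+^\kappa,\qquad
m:=\sum_{\delta,\epsilon}u_\delta v_\epsilon\,
\E\big[M_{\delta\epsilon}^\kappa\log M_{\delta\epsilon}\big].
\]
The nonlattice condition reads as follows.
\begin{itemize}
\item[(N)] There are no $d>0$ and $a_-,a_+\in\R$ such that, for all
$\delta,\epsilon$, one has
$\log M_{\delta\epsilon}-a_\epsilon+a_\delta\in d\Z$ a.s.\ on
$\{M_{\delta\epsilon}>0\}$.
\end{itemize}

\begin{Theorem}\label{thm:1}
In Case 1, assume $\rho(\kappa)=1$, condition \textup{(N)},
$\E|\A{\pm}|^\kappa\log|\A{\pm}|<\infty$ and $\E B^\kappa<\infty$. Then
$0<m<\infty$, the expectation $c:=\E[V(\Psi(R))-V(\Lambda(R))]$ exists and is
finite, and
\begin{equation}\label{eq:tails}
\lim_{t\to\infty}t^\kappa\,\Prob[\epsilon R>t]
=C_\epsilon:=\frac{u_\epsilon\,c}{\kappa m}\qquad\text{for }\epsilon=\pm.
\end{equation}
In particular $u_+C_-=u_-C_+$. For every bounded continuous $\phi$ that vanishes
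near $0$,
\begin{equation}\label{eq:integral}
\lim_{t\to\infty}t^\kappa\int\phi(x/t)\,\nu(dx)
=\kappa\int_0^\infty\frac{C_-\phi(-x)+C_+\phi(x)}{x^{\kappa+1}}\,dx.
\end{equation}
\end{Theorem}

In the other two cases, each sign has its own hypothesis.
\begin{itemize}
\item[(K$_\delta$)] For some $\kappa_\delta>0$ one has
$p_{\delta\delta}(\kappa_\delta)=1$,
$\E|\A{\delta}|^{\kappa_\delta}\log|\A{\delta}|<\infty$ and
$\E B^{\kappa_\delta}<\infty$. The law of $\log\A{\delta}$ given $\A{\delta}>0$
is nonarithmetic, that is, not concentrated on any $d\Z$.
\end{itemize}
The constants are now
\begin{equation}\label{eq:Cdelta}
C_\delta:=\frac{\E\big[\Psi(R)_\delta^{\kappa_\delta}
-(M_{\delta\delta}R_\delta)^{\kappa_\delta}\big]}
{\kappa_\delta\,\E\big[M_{\delta\delta}^{\kappa_\delta}\log M_{\delta\delta}\big]},
\end{equation}
and their finiteness is part of the assertions.

\medskip\noindent
\textbf{\emph{Case 2 (unilateral case).}} $p_{-+}>0$ and $p_{+-}=0$.

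\begin{Theorem}\label{thm:2}
In Case 2 the following hold as $t\to\infty$.
\begin{itemize}\itemsep0pt
\item[(a)] Under \textup{(K$_-$)}, $t^{\kappa_-}\Prob[R<-t]\to C_-$.
\item[(b)] Under \textup{(K$_+$)}, if $p_{--}(\kappa_+)<1$ and
$p_{-+}(\kappa_+)<\infty$, then $t^{\kappa_+}\Prob[R>t]\to C_+$ and
$t^{\kappa_+}\Prob[R<-t]\to0$.
\item[(c)] Under \textup{(K$_-$)}, if $p_{++}(\kappa_-)<1$, then
\[
t^{\kappa_-}\Prob[R>t]\to C_-^+:=\frac{p_{-+}(\kappa_-)}{1-p_{++}(\kappa_-)}\,C_-.
\]
\end{itemize}
\end{Theorem}

\noindent
\textbf{\emph{Case 3 (separated case).}} $p_{-+}=p_{+-}=0$.

\begin{Theorem}\label{thm:3}
In Case 3, \textup{(K$_\delta$)} implies
$t^{\kappa_\delta}\Prob[\delta R>t]\to C_\delta$ as $t\to\infty$.
\end{Theorem}

Every tail limit in Theorems \ref{thm:2} and \ref{thm:3} also has an integral
form like \eqref{eq:integral} on the corresponding half-line, by
Lemma~\ref{lem:weak}.

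\begin{Rem}
These are Theorems 2.1--2.3 of \cite{ABB}, to whose arXiv version all our
references point. Part (c) is stated there with an extra moment assumption at
an exponent above $\kappa_-$. The lattice conditions disregard the event that
the slope vanishes, as in \cite[Subsect.~4.3]{ABB} and \cite[(B3)]{AB}. Our
formulas for the constants correct the displayed ones in \cite{ABB}, which in
Cases 1 and 2 omit the factor $1/\kappa$ and in Case 1 evaluate $m$ as if
$v_-=v_+$.
\end{Rem}

\subsection{Structure of the paper}

Section~\ref{sec:pre} contains four short lemmas. Theorem~\ref{thm:1} is proved
in Section~\ref{sec:proof1}, and the other two theorems are deduced from it in
Section~\ref{sec:proof23}. Section~\ref{sec:pos} decides when the constants are
positive.

\section{Prerequisites}\label{sec:pre}

Fix $\kappa>0$ with $\E|\A{\pm}|^\kappa<\infty$. The letter $K$ stands for
finite constants that may change from line to line. All that we use about $R$
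and $R':=\Psi(R)$ is
\begin{equation}\label{eq:adm}
R'\eqd R,\qquad R\text{ is independent of }(\A{-},\A{+}),\qquad
\E\big[|R'-\Lambda(R)|^\kappa\,\big|\,R\big]\le K\ \text{ a.s.}
\end{equation}
The last property follows from \eqref{eq:AL} when $\E B^\kappa<\infty$. We prove
the lemmas below and Theorem~\ref{thm:1} for any pair $(R,R')$ satisfying
\eqref{eq:adm}, with $R'$ in place of $\Psi(R)$. This takes no extra work and
is used in Section~\ref{sec:proof23}.

\subsection{Moments}

\begin{Lemma}\label{lem:error}
For $0<\alpha\le\kappa$ and each $\epsilon$,
\[
\E\big[\,|(R'_\epsilon)^\alpha-\Lambda(R)_\epsilon^\alpha|\ \big|\,R\big]
\le K(1+|R|)^{(\alpha-1)_+}\quad\text{a.s.}
\]
\end{Lemma}

\begin{proof}
Let $L:=\max\{1,|\A{-}|,|\A{+}|,|R'-\Lambda(R)|\}$, so that
$\E[L^\kappa|R]\le K$. The numbers $R'_\epsilon$ and $\Lambda(R)_\epsilon$ lie
in $[0,L(1+|R|)]$ and differ by at most $L$. Their $\alpha$th powers therefore
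differ by at most $L^\alpha$ if $\alpha\le1$, and by at most
$\alpha L^\alpha(1+|R|)^{\alpha-1}$ if $\alpha>1$.
\end{proof}

\begin{Lemma}\label{lem:moment}
Let $0<\theta\le\kappa$ and $\rho(\theta)<1$. Then there is a function
$W(x)=w_-x_-^\theta+w_+x_+^\theta$, with $w_\pm>0$, such that
\begin{equation}\label{eq:W}
\E W(\Lambda(x))=W(x)-|x|^\theta\qquad\text{for all }x\in\R.
\end{equation}
Moreover, $\E|R|^\theta<\infty$.
\end{Lemma}

\begin{proof}
The vector $w:=\sum_{n\ge0}P(\theta)^n(1,1)^\top$ satisfies
$P(\theta)w=w-(1,1)^\top$, which by \eqref{eq:parts} gives \eqref{eq:W}. Since
$(\theta-1)_+<\theta$, Lemma~\ref{lem:error} then yields
$\E[W(R')|R]\le W(R)-\frac12|R|^\theta+K$. Apply Jensen's inequality to
$y\mapsto y\wedge n$ and use $R'\eqd R$ to get
\[
\E\Big[W(R)\wedge n-\big(W(R)-\tfrac12|R|^\theta+K\big)\wedge n\Big]\le0.
\]
The integrand is at least $-K$ and tends to $\frac12|R|^\theta-K$ as
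$n\to\infty$. By Fatou's lemma, $\E|R|^\theta\le2K$.
\end{proof}

\subsection{The tail equation}

Define
\[
f_\epsilon(t):=e^{\kappa t}\,\Prob[R_\epsilon>e^t],\qquad
\mu_{\delta\epsilon}:=\E\big[M_{\delta\epsilon}^\kappa\,
\1_{\{\log M_{\delta\epsilon}\in\,\cdot\,\}}\big],\qquad
\Delta_\epsilon:=(R'_\epsilon)^\kappa-\Lambda(R)_\epsilon^\kappa.
\]
The measure $\mu_{\delta\epsilon}$ on $\R$ has total mass
$p_{\delta\epsilon}(\kappa)$. Note that $e^{-\kappa t}f_\epsilon(t)$ is
nonincreasing and at most $1$.

\begin{Lemma}\label{lem:eq}
If $\E|R|^{(\kappa-1)_+}<\infty$, then $\E|\Delta_\epsilon|<\infty$ and
\begin{equation}\label{eq:tail}
f_\epsilon=\sum_\delta f_\delta*\mu_{\delta\epsilon}+g_\epsilon,
\qquad\text{where }g_\epsilon\in L^1(\R)\text{ and }
\int g_\epsilon(t)\,dt=\frac{\E\Delta_\epsilon}{\kappa}.
\end{equation}
\end{Lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:error}. By \eqref{eq:parts} and
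independence, the sum in \eqref{eq:tail} equals
$e^{\kappa t}\Prob[\Lambda(R)_\epsilon>e^t]$ at $t$. As $R'\eqd R$, the
remainder $g_\epsilon(t)$ is the expectation of
$e^{\kappa t}(\1_{\{R'_\epsilon>e^t\}}-\1_{\{\Lambda(R)_\epsilon>e^t\}})$. This
random function of $t$ does not change sign and has integral
$\Delta_\epsilon/\kappa$. Now apply Fubini's theorem.
\end{proof}

\begin{Lemma}\label{lem:weak}
If $t^\kappa\Prob[\epsilon R>t]\to C<\infty$, then
$t^\kappa\E\phi(\epsilon R/t)\to\kappa C\int_0^\infty\phi(x)x^{-\kappa-1}dx$ for
every bounded continuous $\phi$ that vanishes on $(-\infty,a]$ for some $a>0$.
\end{Lemma}

\begin{proof}
The finite measures $t^\kappa\Prob[\epsilon R/t\in\cdot\,]$ on $(a,\infty)$ give
$(x,\infty)$ a mass that tends to $Cx^{-\kappa}$, for each $x\ge a$. Hence they
converge weakly to $\kappa Cx^{-\kappa-1}dx$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

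By \eqref{eq:parts} and $P(\kappa)v=v$, we have $\E V(\Lambda(x))=V(x)$. Let
$(\xi,\eta,Y)$ be a random vector with law
\begin{equation}\label{eq:triple}
\Prob[\xi=\delta,\ \eta=\epsilon,\ Y\in dy]
=u_\delta\,\mu_{\delta\epsilon}(dy)\,v_\epsilon.
\end{equation}
The eigenvector equations give
$\Prob[\xi=\epsilon]=\Prob[\eta=\epsilon]=u_\epsilon v_\epsilon$. The moment
assumption gives $\E|Y|<\infty$, and $\E Y=m$. Condition (N) says that
$Y-a_\eta+a_\xi$ is not a.s.\ in $d\Z$, whatever $d>0$ and $a_\pm$ are. Fix
$\theta$ with $(\kappa-1)_+<\theta<\kappa$.

\medskip\noindent
\emph{Step 1: $m>0$ and $\rho(\theta)<1$.}
By (N), the variable $Z:=\kappa Y+\log v_\eta-\log v_\xi$ is not a.s.\ zero.
Also $\E e^{-Z}=\sum_{\delta,\epsilon}u_\delta v_\delta\,p_{\delta\epsilon}\le1$.
Since $z>1-e^{-z}$ for $z\ne0$, we get $\kappa m=\E Z>0$.

Next put $z_\delta:=v_\delta^{\theta/\kappa}$. By Jensen's inequality,
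$(P(\theta)z)_\delta=\E\big[V(\Lambda(\delta))^{\theta/\kappa}\big]\le z_\delta$.
Equality for both signs would mean $V(\Lambda(\delta))=v_\delta$ a.s.\ for both
signs, and hence $Z=0$ a.s. So one of the two inequalities is strict, and
multiplication by a positive left Perron vector of $P(\theta)$ gives
$\rho(\theta)<1$.

Lemma~\ref{lem:moment} now provides $W$ and $\E|R|^\theta<\infty$. Thus
Lemma~\ref{lem:eq} applies, and $c=\sum_\epsilon v_\epsilon\E\Delta_\epsilon$ is
finite.

\medskip\noindent
\emph{Step 2: the functions $f_\epsilon$ are bounded.}
Given $t>0$, put $b:=\min_\epsilon v_\epsilon/w_\epsilon$,
$s:=bt^{\kappa-\theta}$, and
\[
\varphi:=\min(V,sW).
\]
By \eqref{eq:W}, $\E\varphi(\Lambda(x))\le\min(V(x),\,sW(x)-s|x|^\theta)$. For
$|x|\ge t$ we have $\varphi(x)=sW(x)$ and $s|x|^\theta\ge bt^\kappa$. Therefore
\[
\varphi(x)-\E\varphi(\Lambda(x))\ge bt^\kappa\,\1_{\{|x|\ge t\}}
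\qquad\text{for all }x\in\R.
\]
We can write $\varphi(x)=\sum_\epsilon\psi_\epsilon(x_\epsilon^\kappa)$, where
$\psi_\epsilon(y):=\min(v_\epsilon y,\,sw_\epsilon y^{\theta/\kappa})$ is
$v_\epsilon$-Lipschitz on $[0,\infty)$, being concave and increasing with
initial slope $v_\epsilon$. Since $\varphi(R)\le sW(R)$ is integrable and
$R'\eqd R$, it follows that
\[
bt^\kappa\,\Prob[|R|\ge t]\le\E\big[\varphi(R')-\varphi(\Lambda(R))\big]
\le\sum_\epsilon v_\epsilon\,\E|\Delta_\epsilon|.
\]
The right-hand side is finite and does not depend on $t$.

\medskip\noindent
\emph{Step 3: two integrations.}
Put $h_\epsilon:=f_\epsilon/u_\epsilon$ and $D(t):=h_\eta(t)-h_\xi(t-Y)$.
Multiplied by $v_\epsilon$, the tail equation \eqref{eq:tail} becomes
\begin{equation}\label{eq:mean}
\E\big[D(t)\1_{\{\eta=\epsilon\}}\big]=v_\epsilon\,g_\epsilon(t).
\end{equation}
The $h_\epsilon$ are bounded and integrable at $-\infty$, $\E|Y|<\infty$, and
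$\xi\eqd\eta$. Hence, for $k=1,2$,
\begin{equation}\label{eq:J}
J_k(T):=\int_{-\infty}^T\E\big[h_\eta(t)^k-h_\xi(t-Y)^k\big]\,dt
=\E\int_{T-Y}^Th_\xi(t)^k\,dt,
\end{equation}
the last integral being oriented. For $k=1$, equations \eqref{eq:mean} and
\eqref{eq:tail} give the balance equation
\begin{equation}\label{eq:balance}
J_1(T)=\sum_\epsilon v_\epsilon\int_{-\infty}^Tg_\epsilon(t)\,dt
\ \xrightarrow{T\to\infty}\ \frac c\kappa.
\end{equation}
For $k=2$, use $D(t)^2=2h_\eta(t)D(t)-\big(h_\eta(t)^2-h_\xi(t-Y)^2\big)$ and
\eqref{eq:mean} to get
\[
\int_{-\infty}^T\E D(t)^2\,dt
=2\sum_\epsilon v_\epsilon\int_{-\infty}^Th_\epsilon(t)g_\epsilon(t)\,dt-J_2(T).
\]
The right-hand side is bounded in $T$, because $g_\epsilon\in L^1$ and
$|J_2(T)|\le\max_\epsilon\|h_\epsilon\|_\infty^2\,\E|Y|$ by \eqref{eq:J}. Thus
\begin{equation}\label{eq:energy}
\int_{\R}\E D(t)^2\,dt<\infty.
\end{equation}

\medskip\noindent
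\emph{Step 4: passage to the limit.}
Let $T_n\to\infty$. The functions $t\mapsto e^{-\kappa t}h_\epsilon(T_n+t)$ are
nonincreasing and locally uniformly bounded. By Helly's theorem we may pass to
a subsequence along which $h_\epsilon(T_n+t)\to H_\epsilon(t)$ for all $t$ and
both signs. By \eqref{eq:energy}, the integral of $\E D(t)^2$ over
$[T_n-r,T_n+r]$ tends to $0$ for each $r$. Bounded convergence then shows that,
almost surely,
\begin{equation}\label{eq:invariance}
H_\eta=H_\xi(\,\cdot-Y)\quad\text{Lebesgue-a.e.}
\end{equation}
Since $\Prob[\xi=+,\eta=-]>0$, the function $H_-$ is a.e.\ a translate of $H_+$.
Write $H_\delta=H_+(\,\cdot-a_\delta)$ a.e., with $a_+=0$. Then
\eqref{eq:invariance} says that $Y-a_\eta+a_\xi$ lies a.s.\ in
\[
G:=\{y\in\R:\ H_+(\,\cdot+y)=H_+\text{ a.e.}\}.
\]
This is a subgroup of $\R$, and it is closed because translation is continuous
in $L^1_{\rm loc}$. By (N) it is contained in no $d\Z$, so $G=\R$. Hence $H_+$
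and $H_-$ are a.e.\ equal to one constant $\ell$. They equal $\ell$ everywhere,
because $e^{-\kappa t}H_\epsilon(t)$ is monotone.

By \eqref{eq:J} and dominated convergence, $J_1(T_n)\to\ell\,\E Y=\ell m$. So
\eqref{eq:balance} gives $\ell=c/(\kappa m)$. We have shown that every sequence
$T_n\to\infty$ has a subsequence along which
$f_\epsilon(T_n)\to u_\epsilon c/(\kappa m)$. This proves \eqref{eq:tails}, and
\eqref{eq:integral} follows from Lemma~\ref{lem:weak}.\qed

\section{Proofs of Theorems \ref{thm:2} and \ref{thm:3}}\label{sec:proof23}

Random signs turn a one-sided problem into an irreducible one.

\begin{Lemma}\label{lem:one}
Let $X,X',M\ge0$ be such that $X'\eqd X$, $M$ is independent of $X$, and
$\E[|X'-MX|^\kappa\,|\,X]\le K$. Suppose that $\E M^\kappa=1$, that
$\E M^\kappa\log M<\infty$, and that $\log M$ given $M>0$ is nonarithmetic. Then
\[
\lim_{t\to\infty}t^\kappa\,\Prob[X>t]
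=\frac{\E[(X')^\kappa-(MX)^\kappa]}{\kappa\,\E[M^\kappa\log M]}<\infty.
\]
\end{Lemma}

\begin{proof}
Take fair signs $\sigma,\sigma'$, independent of each other and of $(X,X',M)$.
The pair $(\sigma X,\sigma\sigma'X')$ satisfies \eqref{eq:adm} for the slopes
$\A{-}=\A{+}=\sigma'M$. All entries of $P(\kappa)$ equal $\frac12$, so
$u=(\frac12,\frac12)^\top$, $V(x)=|x|^\kappa$ and $m=\E[M^\kappa\log M]$. To see
that (N) holds, take $\delta=\epsilon$ there. Now add the two limits in
\eqref{eq:tails}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(a) and Theorem \ref{thm:3}]
Let $\delta$ be the sign in question. The opposite sign does not lead to
$\delta$, so \eqref{eq:parts} reads $\Lambda(R)_\delta=M_{\delta\delta}R_\delta$.
Hence $|\Psi(R)_\delta-M_{\delta\delta}R_\delta|\le B$, and Lemma~\ref{lem:one}
applies to $(X,X',M)=(R_\delta,\Psi(R)_\delta,M_{\delta\delta})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(b)]
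Let $\kappa=\kappa_+$. As in the previous proof, the pair $(R_-,\Psi(R)_-)$
satisfies \eqref{eq:adm} with both slopes equal to $M_{--}$. Its matrix at
$\kappa$ has spectral radius $p_{--}(\kappa)<1$. Lemma~\ref{lem:moment} with
$\theta=\kappa$ gives $\E R_-^\kappa<\infty$, and so
$t^\kappa\Prob[R<-t]\to0$.

Now take $(X,X',M)=(R_+,\Psi(R)_+,M_{++})$. Then $|X'-MX|\le B+M_{-+}R_-$. On
$\{X>0\}$ this bound equals $B$, which is independent of $X$. The event
$\{X=0\}$ is null or an atom of $\sigma(X)$, and
$\E(B+M_{-+}R_-)^\kappa<\infty$. Thus $\E[|X'-MX|^\kappa\,|\,X]$ is bounded, and
Lemma~\ref{lem:one} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(c)]
Let $\kappa=\kappa_-$ and $(\kappa-1)_+<\theta<\kappa$. The hypotheses give
$\E|\A{\pm}|^\kappa<\infty$. By Jensen's inequality $p_{++}(\theta)<1$, and also
$p_{--}(\theta)<1$ because $M_{--}$ is not a.s.\ equal to $1$. As $P(\theta)$ is
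triangular, $\rho(\theta)<1$. Lemmas \ref{lem:moment} and \ref{lem:eq} give
$\E|R|^\theta<\infty$ and
\[
f_+=f_+*\mu_{++}+f_-*\mu_{-+}+g_+,\qquad g_+\in L^1.
\]
By Markov's inequality,
$f_+*\mu_{++}^{*n}(t)\le\E|R|^\theta e^{(\kappa-\theta)t}p_{++}(\theta)^n\to0$.
Iteration therefore yields
\[
f_+=f_-*\mu_{-+}*N+g_+*N\quad\text{a.e.},
\]
where $N:=\sum_{n\ge0}\mu_{++}^{*n}$ has total mass $(1-p_{++}(\kappa))^{-1}$.
By (a), $f_-$ is bounded and tends to $C_-$, so the first term tends to $C_-^+$.
The second is integrable. Hence $r^{-1}\int_t^{t+r}f_+\to C_-^+$ for each
$r>0$. Finally, the monotonicity of $e^{-\kappa t}f_+(t)$ gives
\[
\frac{e^{-\kappa r}}{r}\int_t^{t+r}f_+\ \le\ f_+(t)\ \le\
\frac{e^{\kappa r}}{r}\int_{t-r}^tf_+.
\]
Let $t\to\infty$ and then $r\to0$.
\end{proof}

\section{Positivity of the constants}\label{sec:pos}

The next result contains those of \cite[Sect.~8]{ABB}. The point of the proof is
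that $c$ is the mean one-step drift of $V$, and that this mean does not change
when an integrable function is added to $V$.

\begin{Prop}\label{prop:pos}
In Theorem~\ref{thm:1}, $C_-$ and $C_+$ are positive if and only if $\nu$ has
unbounded support. In Theorems \ref{thm:2} and \ref{thm:3}, $C_\delta>0$ if and
only if the support of $\nu$ is unbounded in direction $\delta$, and $C_-^+>0$
if and only if $C_->0$.
\end{Prop}

\begin{proof}
A tail that eventually vanishes has constant $0$. For the converse, work in the
setting of Section~\ref{sec:proof1} with $R$ unbounded, and put $U:=V-W$. Then
$\E U(\Lambda(x))=U(x)+|x|^\theta$, so Lemma~\ref{lem:error} gives
\[
\E[U(R')\,|\,R]\ge U(R)+|R|^\theta-K(1+|R|)^{(\kappa-1)_+}.
\]
Since $\theta>(\kappa-1)_+$, there is $r$ such that $\E[U(R')|R]>U(R)$ on
$\{|R|>r\}$. Choose $q\ge0$ with $U\le q$ on $[-r,r]$, and let $F:=\max(U,q)$.
Then $\E[F(R')|R]-F(R)$ is nonnegative on $\{U(R)\le q\}$ and positive on
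$\{U(R)>q\}$. The latter event has positive probability, because
$U(x)\to\infty$ as $|x|\to\infty$.

As $|F-V|\le W+q$, the variables $(F-V)(R)$ and $(F-V)(R')$ are integrable, and
they have the same mean. Using $\E[V(\Lambda(R))|R]=V(R)$, we conclude that
\[
c=\E\big[\E[V(R')|R]-V(R)\big]=\E\big[\E[F(R')|R]-F(R)\big]>0.
\]
This settles Case 1. The argument uses only \eqref{eq:adm}, so it also applies
to the pair in the proof of Lemma~\ref{lem:one}. The limit in that lemma is thus
positive whenever $X$ is unbounded, and each $C_\delta$ was obtained from it
with $X=R_\delta$. Finally, $C_-^+$ is a positive multiple of $C_-$.
\end{proof}

\begin{thebibliography}{10}\small

\bibitem{AB}
G.~Alsmeyer and A.~Behme.
Tail behavior of Markov-modulated generalized Ornstein--Uhlenbeck processes.
arXiv:2601.09314, 2026.

\bibitem{ABB}
G.~Alsmeyer, S.~Brofferio and D.~Buraczewski.
Asymptotically linear iterated function systems on the real line.
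\emph{Ann. Appl. Probab.} 33(1):161--199, 2023. arXiv:2102.02299.

\bibitem{BD}
D.~Buraczewski and E.~Damek.
A simple proof of heavy tail estimates for affine type Lipschitz recursions.
\emph{Stochastic Process. Appl.} 127:657--668, 2017. arXiv:1604.06943.

\bibitem{Feller}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II,
2nd ed. Wiley, 1971.

\bibitem{Goldie}
C.~M. Goldie.
Implicit renewal theory and tails of solutions of random equations.
\emph{Ann. Appl. Probab.} 1:126--166, 1991.

\bibitem{GL}
Y.~Guivarc'h and \'E.~Le Page.
Spectral gap properties for linear random walks and Pareto's asymptotics for
affine stochastic recursions.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52:503--574, 2016.
arXiv:1204.6004.

\bibitem{Kesten}
H.~Kesten.
Random difference equations and renewal theory for products of random matrices.
\emph{Acta Math.} 131:207--248, 1973.

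\bibitem{MT}
S.~Meyn and R.~L. Tweedie.
\emph{Markov Chains and Stochastic Stability}, 2nd ed.
Cambridge University Press, 2009.

\bibitem{MMP}
P.~Michel, S.~Mischler and B.~Perthame.
General relative entropy inequality: an illustration on growth models.
\emph{J. Math. Pures Appl.} 84:1235--1260, 2005.

\bibitem{Raugi}
A.~Raugi.
A general Choquet--Deny theorem for nilpotent groups.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 40:677--683, 2004.

\end{thebibliography}

\end{document}
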